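\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
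\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\title[K-moduli of del Pezzo pairs in every dimension]{K-moduli of del Pezzo pairs and variations of GIT\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider log Fano pairs formed by a del Pezzo manifold of dimension $n\geq 2$ and degree $2$, $3$ or $4$, together with any number of weighted hyperplane sections. For all weights in the log Fano range, we identify their K-moduli space with an explicit variation of GIT quotient. For surfaces with one boundary curve, such a description is due to Martinez-Garcia, Papazachariou and Zhao, except in degree $2$ with weight at most $\frac14$. Our result includes that open case.
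\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-polystable log Fano pairs have projective moduli spaces (see \cite{Xu25}), and these spaces cross walls when the coefficients of the boundary move \cite{ADL24}. The general theory does not say which pairs occur. The most useful answer is an identification with a quotient in Geometric Invariant Theory (GIT), because stability then becomes a question about equations.

Without boundary, explicit descriptions are known for del Pezzo surfaces \cite{MM93,OSS16}, intersections of two quadrics \cite{SS17}, and cubic threefolds and fourfolds \cite{LX19,Liu22}. Cubics of every dimension were settled in 2026 by Kong--Shen--Zhao--Zhao and by Pan--Wu; see \cite[\S1.3 and Chapter 2]{LX26} for an account and a further proof. By \cite{SS17}, this also follows from the volume gap theorem announced in \cite{OAI26}.

With boundary, Fujita \cite{Fuj21} treated weighted hyperplane arrangements in $\bP^n$. Martinez-Garcia, Papazachariou and Zhao \cite{MPZ24}, extending \cite{GMS21,Pap22}, treated pairs $(X,cD)$ where $X$ is a del Pezzo surface of degree $d$ and $D\in|-K_X|$. They identify the K-moduli space with a variation of GIT (VGIT) quotient for $d=3,4$ and all $c\in(0,1)$, and with a Kirwan blowup of such a quotient for $d=2$ and $c>\frac14$. At the end of their Section 4 they explain why the Kirwan blowup fails for smaller $c$, and suggest that a different polarization should give a global quotient.

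In this paper we remove the restrictions on the dimension, on the number of boundary components and on the coefficients. Let $X$ be a del Pezzo manifold of dimension $n\geq2$ and degree $d\in\{2,3,4\}$, so that $-K_X=(n-1)L$ and $L^n=d$. Thus $X$ is a double cover of $\bP^n$ branched along a quartic, a cubic hypersurface, or an intersection of two quadrics. Fix $k\geq1$ and positive rational numbers $\bc=(c_1,\dots,c_k)$, with sum $|\bc|$. For $D_1,\dots,D_k\in|L|$, the divisor $-(K_X+\sum c_jD_j)$ is ample exactly when
\[|\bc|<n-1,\]
which we assume throughout. Let $\cM^K_{d,n}(\bc)$ be the K-moduli stack of the K-semistable limits of log smooth pairs $(X,\sum c_jD_j)$, and let $\overline M^K_{d,n}(\bc)$ be its good moduli space. The setting of \cite{MPZ24} is $n=2$, $k=1$.

Let $V=\bC^{n+d-1}$ be the space of linear forms, and set
\[P_3=\bP(\Sym^3V)\times\bP(V)^k,\qquad P_4=\Gr(2,\Sym^2V)\times\bP(V)^k.\]

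\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $d\in\{3,4\}$, $n\geq2$ and $|\bc|<n-1$. Put
\[t_j=\frac{3(n+1)c_j}{2n+4+|\bc|}\quad\text{if }d=3,\qquad t_j=\frac{2(n+1)c_j}{n+3+|\bc|}\quad\text{if }d=4,\]
and let $P_d^{ss}$ be the semistable locus for $\cO(1;t_1,\dots,t_k)$. Then
\[\cM^K_{d,n}(\bc)\simeq[P_d^{ss}/\PGL(V)],\qquad \overline M^K_{d,n}(\bc)\simeq P_d^{ss}\git\PGL(V).\]
In particular, K-(semi/poly)stability agrees with GIT (semi/poly)stability. The isomorphisms are compatible with wall crossing.
\end{theorem}

For $n=2$ and $k=1$ the slopes are $\frac{9c}{8+c}$ and $\frac{6c}{5+c}$, and we recover \cite[Theorem 1.1]{MPZ24}. In any dimension, the theorem covers the anticanonical boundary $c(D_1+\dots+D_{n-1})$ for all $c\in(0,1)$.

In degree $2$ we follow \cite{MPZ24} and pass to the quotient by the covering involution. Let $\cM^K_{\bP^n}(\bc)$ be the K-moduli stack of the limits of pairs $(\bP^n,\frac12F+\sum c_jD_j)$, where $F$ is a quartic and the $D_j$ are hyperplanes. Let $\Sigma\subset\bP(\Sym^4V)$ be the smooth variety of double quadrics, and set
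\[P_2=\Bl_\Sigma\bP(\Sym^4V)\times\bP(V)^k.\]
Denote by $\cE$ the exceptional divisor, and by $\cP_2$ the square root stack of $P_2$ along $\cE$.

\begin{theorem}[cf.\ Theorems \ref{thm:limits} and \ref{thm:main}, Proposition \ref{prop:cover}]\label{thm:B}
Let $n\geq2$ and $|\bc|<n-1$, and consider the $\bQ$-line bundle
\[\Lambda=\cO(1;2c_1,\dots,2c_k)-\frac{n-1-|\bc|}{2(n+1)}\,\cE\]
on $P_2$. Then
\[\cM^K_{\bP^n}(\bc)\simeq[\cP_2^{ss}/\PGL(V)],\qquad \overline M^K_{2,n}(\bc)\simeq\overline M^K_{\bP^n}(\bc)\simeq P_2\git_\Lambda\PGL(V).\]
The variety underlying any pair in $\cM^K_{\bP^n}(\bc)$ is either $\bP^n$ or a cone $\{q(x)=0\}\subset\bP(1^{n+1},2)$ over an irreducible quadric.
\end{theorem}

Here a point is semistable if some invariant section of a positive multiple of $\Lambda$ does not vanish at it, and the quotient is the $\Proj$ of the ring of invariant sections. The bundle $\Lambda$ is ample when $|\bc|>\frac{n-5}{3}$, hence always when $n\leq5$ (Lemma \ref{lem:ample}). The theorem does not need ampleness. For surfaces it gives the global quotient that was left open in \cite{MPZ24}.

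\begin{corollary}
For every rational $c\in(0,1)$, the K-moduli space of pairs $(Y,cD)$, where $Y$ is a del Pezzo surface of degree $2$ and $D\in|-K_Y|$, is the GIT quotient of $\Bl_{\bP^5}\bP^{14}\times\bP^2$ by $\PGL(3)$ with respect to the ample class $\cO(1;2c)-\frac{1-c}{6}\cE$.
\end{corollary}

We also determine the weights for which these spaces are nonempty.

\begin{theorem}[cf.\ Proposition \ref{prop:nonempty}]\label{thm:C}
For $d\in\{2,3,4\}$, the space $\overline M^K_{d,n}(\bc)$ is nonempty if and only if $c_j\leq\frac{2+|\bc|}{n+1}$ for all $j$.
\end{theorem}

We do not treat degree $1$, and we do not list the walls of the VGIT problems.

The main task is to show that K-semistable limits stay in the parameter space. For surfaces, \cite{MPZ24} does this with local volumes and the classification of smoothable quotient singularities. No such classification is available in higher dimension, and the volume of our pairs tends to zero as $|\bc|\to n-1$. We compare a K-semistable limit $Z$ with the flat limit $X$ obtained from the sections of $L$. There is a rational map $Z\dashrightarrow X$, whose image $Y$ lies in no hyperplane. In particular $Y$ lies in no $D_j$, and this makes the argument uniform in $\bc$. Since $Z$ minimizes the degree of the CM line bundle, the stability threshold of $X$ along $Y$ must be small. When $X$ is integral we contradict this by subadjunction. When $X$ is reducible we restrict to a curve of genus one and find a filling of smaller CM degree.

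Several ideas come from earlier work. The comparison of two fillings through basis type divisors is that of Blum--Xu \cite{BX19}, and the use of bases compatible with two filtrations is that of Abban--Zhuang \cite{AZ22}. The 2026 proofs for cubics without boundary also study the image of the limiting hyperplane system. In particular, the reduction to varieties of minimal degree and the estimate \eqref{eq:nefvol} for their rulings appear in \cite[\S\S2.2--2.3]{LX26}, where they are combined with the semistability of the tangent sheaf. That paper also uses slope inequalities along positive-dimensional centers. The stacky blowup in degree $2$ comes from \cite{ADL24}. Our proofs use neither the results on cubics without boundary nor the volume gap.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the results we quote and sets up the VGIT problems. Section \ref{sec:models} studies the CM degree of one-parameter degenerations. Section \ref{sec:thresholds} deals with integral flat limits, and Section \ref{sec:limits} completes the description of K-semistable limits. The theorems above are deduced in Section \ref{sec:iso}.

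\section{Preliminaries}\label{sec:prelim}

\begin{convention}
We work over $\bC$, and $\bP(\cdot)$ denotes the space of lines. Limits in $m$ are taken over sufficiently divisible integers. We put
\[r=n-1-|\bc|,\qquad \rho=\frac{r}{n+1}\in(0,1),\qquad G=\PGL(V).\]
A \emph{smooth pair} is a log smooth pair $(X,\Delta)$ with $\Delta=\Delta_0+\sum_{j\geq1}c_jD_j$ and $D_j\in|L|$, of the following kind. If $d=3,4$, then $X$ is a cubic or an intersection of two quadrics, and $\Delta_0=0$. If $d=2$, then $X=\bP^n$ and $\Delta_0=c_0D_0=\frac12F$ with $F$ a quartic. In all cases $L$ is the hyperplane class, and
\[-(K_X+\Delta_0)\sim_\bQ(n-1)L,\qquad -(K_X+\Delta)\sim_\bQ rL.\]
\end{convention}

\subsection{K-stability of log Fano pairs}
Let $L$ be an ample $\bQ$-Cartier Weil divisor on an $n$-dimensional variety $X$, and let $N_m=h^0(X,mL)$. An \emph{$m$-basis type divisor} is a divisor $B=\frac1{mN_m}\sum_i\dv(s_i)$, where $(s_i)$ is a basis of $H^0(X,mL)$. A basis is \emph{compatible} with a filtration if each step of the filtration is spanned by a subset of the basis. Any two filtrations have a common compatible basis \cite{AZ22}.

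For a prime divisor $T$ over $X$, let $S_m(T)$ be the maximum of $\ord_TB$ over all $m$-basis type divisors. It is attained by the bases compatible with $\ord_T$. Put
\[S(T)=\frac1{L^n}\int_0^\infty\vol(L-xT)\,dx,\]
and write $A_{X,\Delta}(T)$ for the log discrepancy.

\begin{theorem}[\cite{Fuj19,Li17,FO18,BJ20}]\label{thm:val}
Let $(X,\Delta)$ be a klt pair with $-(K_X+\Delta)\sim_\bQ rL$. It is K-semistable if and only if $A_{X,\Delta}(T)\geq rS(T)$ for all $T$. In that case, for each $0<\lambda<r$ and all $m\gg0$, the pair $(X,\Delta+\lambda B)$ is klt for every $m$-basis type divisor $B$.
\end{theorem}

\subsection{K-moduli spaces and CM line bundles}
Consider the K-moduli stack of log Fano pairs with marked boundary components. Let $\cM$ be the closure in it of the locus of K-semistable smooth pairs, with its reduced structure. Thus $\cM=\cM^K_{d,n}(\bc)$ for $d=3,4$, and $\cM=\cM^K_{\bP^n}(\bc)$ for $d=2$. The stack $\cM^K_{2,n}(\bc)$ is defined in the same way. The CM line bundle of a family $\pi$ is the Deligne pairing $\lambda_{\mathrm{CM}}=-\pi_*(-K_\pi-\Delta)^{n+1}$.

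\begin{theorem}[K-moduli theorem, see \cite{Xu25,XZ20,LXZ22}]\label{thm:Kmod}
K-semistability is an open condition. The stack $\cM$ has a projective good moduli space $\overline M$, on which $\lambda_{\mathrm{CM}}$ descends to an ample $\bQ$-line bundle. The closed points of $\cM$ are its K-polystable pairs. A family in $\cM$ over a punctured smooth curve extends over the puncture after a finite base change.
\end{theorem}

\subsection{Adjunction for log canonical centers}
We use the following form of Kawamata's subadjunction.

\begin{theorem}[{\cite[Theorem 1.2 and Definition 1.3]{FH23}}]\label{thm:adj}
Let $X$ be a normal projective variety, and $\Delta$ an effective $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier. Let $T$ be a divisor of log discrepancy zero, and assume that $(X,\Delta)$ is lc at the generic point of the center $W$ of $T$. Let $\Delta_T$ be the different on a smooth model of $T$. There are b-divisors $\mathbf B$ and $\mathbf M$ on the normalization $W^\nu$ such that:
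\begin{enumerate}
\item $(K_X+\Delta)|_{W'}\sim_\bQ K_{W'}+\mathbf B_{W'}+\mathbf M_{W'}$ on every birational model $W'\to W^\nu$;
\item $\mathbf M$ is b-nef and $\mathbf B_{W^\nu}$ is effective;
\item a prime divisor $P\subset W'$ has coefficient at least $1-\alpha$ in $\mathbf B_{W'}$, where $\alpha$ is the lc threshold of the pullback of $P$ with respect to $(T,\Delta_T)$ over the generic point of $P$.
\end{enumerate}
\end{theorem}

\subsection{The VGIT problems}\label{ss:vgit}
On $P_d$ we use the $\bQ$-line bundles
\[\Lambda_3=\cO(1-\tfrac\rho3;\bc),\qquad \Lambda_4=\cO(1-\tfrac\rho2;\bc),\qquad \Lambda_2=\cO(\tfrac12;\bc)-\tfrac\rho4\,\cE.\]
They are positive multiples of those in Theorems \ref{thm:A} and \ref{thm:B}.

Put $\cP_3=P_3$, and let $\cP_4\subset P_4$ be the locus where the two quadrics have no common factor. Its complement has codimension at least two. The complement is also unstable: giving weight one to the common factor produces a Hilbert--Mumford weight at most $(1-\rho)-2(1-\frac\rho2)<0$.

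Each $\cP_d$ carries a flat family of graded complete intersection algebras, with marked elements defining the boundary. This is clear for $d=3,4$. For $d=2$, let $x$ be a basis of $V$ and let $f$ be the quartic. The normal space to $\Sigma$ at $q^2$ is $\Sym^4V/q\Sym^2V$. So, locally on $\cP_2$ near $\cE$, we can write $f=q^2-\tau^2g$, where $\tau^2$ is an equation of $\cE$, and $q$ does not divide $g$ at any point of $\cE$. We take the algebra and the marked quartic
\begin{equation}\label{eq:cone}
\cO[x][q/\tau]=\cO[x,z]/(q-\tau z),\qquad f/\tau^2=z^2-g,
\end{equation}
where $\deg z=2$. The quadric $q$ is determined up to a unit modulo $\tau^2$. Hence these algebras glue with each other, and with $\cO[x]$ away from $\cE$. Taking $\Proj$ gives a $G$-equivariant family over $\cP_d$ for each $d$.

\begin{lemma}\label{lem:ample}
If $\rho<\frac23$, then $\Lambda_2$ is ample.
\end{lemma}

\begin{proof}
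It suffices to show that cubics generate the ideal sheaf of $\Sigma$, since then $\cO(3)-\cE$ is nef on the blowup. For points $p,p'$ write $f(p+up')=\sum a_iu^i$. The cubic $8a_0^2a_3-4a_0a_1a_2+a_1^3$ is $16a_0^{5/2}$ times the coefficient of $u^3$ in $\sqrt{f(p+up')}$. These cubics all vanish exactly when $\sqrt f$ is a quadratic polynomial. In the same way, their differentials at $q^2$ all vanish on $g$ exactly when $g/q$ is a quadratic polynomial.
\end{proof}

\section{Models and the CM line bundle}\label{sec:models}

Let $O=\bC[[t]]$ and $K=\bC((t))$. We replace $t$ by a root whenever needed, and a bar denotes reduction modulo $t$. Fix a smooth pair $(X_K,\Delta)$ over $K$. Let $R$ be its homogeneous coordinate ring, $\ell_j\in R$ an equation of $D_j$, and $\Omega$ a homogeneous generator of the canonical module of $R$. For lattices $M,M'$ in a $K$-vector space, $[M:M']$ is the signed index, which is the length of $M/M'$ when $M'\subset M$.

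\begin{defn}
A \emph{model} is a finitely generated graded Gorenstein $O$-subalgebra $\cS\subset R$ with $\cS_0=O$ and $\cS\otimes K=R$. For $s\in R$ put $v_\cS(s)=\max\{a:t^{-a}s\in\cS\}$. The boundary of the model is defined by the elements $t^{-v_\cS(\ell_j)}\ell_j$.

A model is \emph{standard} if it is pulled back from an $O$-point of $\cP_d$. It is \emph{K-semistable} if $\cS/t\cS=\bigoplus_mH^0(Z,mL)$ for an ample Weil divisor $L$ on a normal variety $Z$, and $Z$ with the induced boundary is a K-semistable log Fano pair.
\end{defn}

\begin{lemma}\label{lem:Kmodel}
Every extension $(\cZ,\Delta)\to\Spec O$ of $(X_K,\Delta)$ in $\cM$ is the $\Proj$ of a K-semistable model.
\end{lemma}

\begin{proof}
The special fiber $Z$ is integral and principal, so $\cZ$ and $X_K$ have the same class group. Hence $K_\cZ$ and the components of $\Delta$ are linearly equivalent to multiples of the closure $\cL$ of $D_1$, and $\cL$ is $\bQ$-Cartier and ample. As $\cZ$ is klt, the sheaves $\cO(m\cL)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so they restrict to $\cO_Z(mL)$. By Kawamata--Viehweg vanishing, $\cR=\bigoplus H^0(\cZ,m\cL)$ reduces to $\bigoplus H^0(Z,mL)$. The latter ring is klt with trivial canonical class, so it is Gorenstein.
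\end{proof}

The proof shows that the Hilbert polynomials of the sheaves $\cO_Z(aK_Z+\sum b_jD_j)$ are constant on $\cM$. Since $\cM$ is reduced, these sheaves form flat families compatible with base change \cite[Chapter 3]{Kol23}. Thus Koll\'ar's condition, which \cite{MPZ24} imposes on families, holds on $\cM$.

For a model $\cS$, define $\kappa(\cS)$ by requiring that $t^{-\kappa(\cS)}\Omega$ generate $\omega_{\cS/O}$. Fix a reference model $\cS^{\mathrm{ref}}$, and put
\[E_m(\cS)=\frac{[\cS_m:\cS^{\mathrm{ref}}_m]}{mN_m},\qquad E(\cS)=\lim_mE_m(\cS).\]
The limit exists by the Knudsen--Mumford expansion \cite{KM76}. The \emph{height} of $\cS$ is
\[h(\cS)=\kappa(\cS)-\sum_jc_jv_\cS(\ell_j)-rE(\cS),\]
where the sum includes $j=0$ if $d=2$. It does not change if each $\cS_m$ is replaced by $t^{am}\cS_m$.

\begin{lemma}\label{lem:koszul}
Write $R=K[\xi_1,\dots,\xi_a]/(g_1,\dots,g_b)$ as a graded complete intersection. Suppose that the $t^{-w'_i}g_i$ are polynomials over $O$ in the variables $t^{-w_i}\xi_i$, and that their reductions form a regular sequence. Then the $t^{-w_i}\xi_i$ generate a model $\cS$. Up to constants depending only on the presentation,
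\[\kappa(\cS)=\sum w_i-\sum w'_i,\qquad (n+1)E(\cS)=\sum\frac{w_i}{\deg\xi_i}-\sum\frac{w'_i}{\deg g_i}.\]
\end{lemma}

\begin{proof}
The first formula comes from the residue description of $\omega_{\cS/O}$. For the second, the Koszul complex resolves $\cS$. Taking determinants, the part of $\sum_m[\cS_m:\cS_m^{\mathrm{ref}}]u^m$ that depends on the weights is
\[\Big(\sum_mN_mu^m\Big)\Big(\sum\frac{w_iu^{\deg\xi_i}}{1-u^{\deg\xi_i}}-\sum\frac{w'_iu^{\deg g_i}}{1-u^{\deg g_i}}\Big).\]
Now compare the leading terms at $u=1$.
\end{proof}

\begin{prop}\label{prop:CM}
Put $\gamma=(n+1)r^nL^n$.
\begin{enumerate}
\item Let $\sigma$ be a nonzero element of the $m$-th power of the CM line of $(X_K,\Delta)$. Its order of vanishing on a standard model $\cS$ is $m\gamma h(\cS)$ plus a constant independent of $\cS$.
\item On $\cP_d$ we have $\lambda_{\mathrm{CM}}=\gamma\Lambda_d$.
\end{enumerate}
\end{prop}

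\begin{proof}
On $\cX=\Proj\cS$, with special fiber $X$, the data $\Omega$ and $\ell_j$ identify $-(K_{\cX/O}+\Delta)$ with $r\cL-\big(\kappa(\cS)-\sum c_jv_\cS(\ell_j)\big)X$. By \cite{KM76}, $\cL^{n+1}$ is $(n+1)L^nE(\cS)$ up to a constant. Expanding the $(n+1)$-st power gives (1).

For (2), let $H$ be the hyperplane class, and $\eta,\eta_1,\dots,\eta_k$ the tautological classes on the factors of $P_d$. For $d=3,4$ we have $-(K_\pi+\Delta)=rH-\eta-\sum c_j\eta_j$. The universal variety has class $3H+\eta$ if $d=3$. If $d=4$, it has class $4H^2+2H\eta$ modulo classes of codimension two on the base. Pushing forward gives the claim.

For $d=2$, the family $\cO[x]$ has CM line bundle $\gamma\,\cO(\frac12;\bc)$ by the same computation. Along an arc with $\tau=t^e$, passing from $O[x]$ to \eqref{eq:cone} increases $\kappa$ by $e$, increases $(n+1)E$ by $e/2$, and increases $v(f)$ by $2e$. So $h$ changes by $-\frac\rho4\cdot2e$. The proof of (1) applies to both models, and the arc meets $\cE$ with multiplicity $2e$. This gives the coefficient of $\cE$. Finally, the linearizations agree because $G$ has no nontrivial characters.
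\end{proof}

Let $u$ be a divisorial valuation of the fraction field of $R$, with $u(t)=1$ and $u\geq0$ on a model $\cS$. Let $A_\cS(u)$ be its log discrepancy with respect to $(\Spec\cS,\dv(t)+\Delta)$. If $\cS$ is not normal, we normalize and add the conductor. By the definitions,
\begin{equation}\label{eq:indep}
A_\cS(u)+\kappa(\cS)-\sum_jc_jv_\cS(\ell_j)\quad\text{is independent of }\cS.
\end{equation}
The next statement is a version of the principle that K-semistable fillings minimize the CM degree (cf.\ \cite{WX14,BX19}). We need it for fillings with arbitrary singularities, so we include a proof.

\begin{prop}\label{prop:min}
Let $\cR$ be a K-semistable model and $\cS$ a standard model. Then $h(\cR)\leq h(\cS)$. If equality holds, then $\cS$ is K-semistable.
\end{prop}

\begin{proof}
After rescaling we may assume that $\cR\subset\cS$. For $u$ as above, let $E_m(u)$ be the maximum of $\frac1{mN_m}\sum u(s_i)$ over the bases of $\cS_m$. It is attained by a basis that is orthogonal for $u$. Comparing determinants, the corresponding maximum over the bases of $\cR_m$ is $E_m(u)+E_m(\cS)-E_m(\cR)$.

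Let $B$ be the basis type divisor of a basis of $\cR_m$, and let $\lambda<r$. For $m\gg0$, the special fiber $(Z,\Delta+\lambda B)$ is a klt log Fano pair by Theorem \ref{thm:val}, so the affine cone over it is klt. Inversion of adjunction gives $A_\cR(u)\geq\lambda u(B)$. Together with \eqref{eq:indep}, this yields
\begin{equation}\label{eq:ding}
h(\cS)-h(\cR)\geq r\limsup_mE_m(u)-A_\cS(u).
\end{equation}
Let $u$ be given by a component of $\{t=0\}$ in the normalization of $\Spec\cS$. Then $E_m(u)\geq0$ and $A_\cS(u)\leq0$, so $h(\cR)\leq h(\cS)$.

Assume that equality holds, and put $S=\cS/t\cS$. For each of these valuations, $A_\cS(u)=0$ and $E_m(u)\to0$. The first condition shows that $S$ is generically reduced, and that the boundary contains no component of $\Spec S$. Suppose that $S$ has two minimal primes. Choose a homogeneous $g\in\cS$ with $u(g)>0$ and $\bar g$ not nilpotent. Then $mN_mE_m(u)\geq u(g)\sum_{a\geq1}\dim(\bar g^aS)_m$, which grows like $m^{n+1}$. This is a contradiction. As $S$ is Cohen--Macaulay, it is a domain, and $\cS$ is normal.

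Let $T$ be a prime divisor over $X=\Proj S$. Choose a log resolution of $(\Proj\cS,X+\Delta)$ on which $T$ is a component of $X'\cap T'$, where $X'$ is the strict transform of $X$ and $T'$ is another component of the normal crossing divisor. Put $b=\ord_{T'}(t)$. For small rational $\epsilon>0$, let $u_\epsilon$ be the monomial valuation with weights $(1-b\epsilon,\epsilon)$ along $(X',T')$. Extend it to $R$ by evaluating it on the divisors of homogeneous elements. Then $A_\cS(u_\epsilon)=\epsilon A_{X,\Delta}(T)$, where the conductor is again included.

Given finitely many homogeneous $g_i\in\cS$ with $\bar g_i\neq0$, we have $u_\epsilon(g_i)=\epsilon\ord_T\bar g_i$ for small $\epsilon$. So $\limsup E_m(u_\epsilon)/\epsilon$ is at least the $S$-invariant of the filtration of $S$ generated by the $\bar g_i$, with weights $\ord_T\bar g_i$. These invariants approximate $S(T)$ (see \cite[Chapter 3]{Xu25}). Hence \eqref{eq:ding} gives $A_{X,\Delta}(T)\geq rS(T)>0$. Thus $X$ is normal, and $(X,\Delta)$ is klt and K-semistable.
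\end{proof}

\section{Stability thresholds along nondegenerate subvarieties}\label{sec:thresholds}

In this section we prove the following result.

\begin{theorem}\label{thm:integral}
Let $\cR$ be a K-semistable model, and $\cS\subset\cR$ a standard model with $\cS_1=\cR_1$. If $S=\cS/t\cS$ is a domain, then $\cS=\cR$.
\end{theorem}

Put $X=\Proj S$. It is an integral cubic, an integral intersection of two quadrics, $\bP^n$, or a cone in $\bP(1^{n+1},2)$ over an irreducible quadric. In all cases $2L$ is very ample. We call a subvariety of $X$ \emph{nondegenerate} if it lies in no member of $|L|$. Such a subvariety has positive dimension.

\begin{lemma}\label{lem:klt}
The pair $(X,\Delta_0)$ is normal and klt at the generic point of every nondegenerate subvariety.
\end{lemma}

\begin{proof}
If $X$ is a cone in $\bP(1^{n+1},2)$, its singular locus lies in a member of $|L|$. Elsewhere the double cover branched along $F$ has the local equation $w^2=z^2-g$ over a smooth base, with $g\neq0$. It is canonical, so the pair is klt there.

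In the other cases we normalize $X$, add the conductor, and show that every component of the non-klt locus has degree one. Its image is then a proper linear subspace. Consider first a divisorial component. For $d=3,4$, a general curve section of $X$ is integral of arithmetic genus one, so it has at most one singular point. For $d=2$, the quartic $F$ is not a double quadric, so its multiple components are linear.

For a component of codimension $p\geq2$, take a general linear section of dimension $p$. Its log anticanonical class $(p-1)L$ is ample, so its non-klt locus is connected by the Koll\'ar--Shokurov theorem. The component contributes as many isolated points to this locus as its degree. Hence the degree is one.
\end{proof}

\subsection{A bound from subadjunction}
For a subvariety $W$ of dimension $l$, write $\deg W=L^l\cdot W$. Put
\[s_m=\frac{2}{mN_m}\sum_{a\geq1}N_{m-2a},\qquad\text{so that}\quad s_m\to\frac1{n+1}.\]
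General elements $G_1,\dots,G_l\in S_2$ with $l\leq n$ form a regular sequence, so $S$ is free over $\bC[G_1,\dots,G_l]$. Therefore, for a basis of $S_m$ compatible with the powers of the ideal $J=(G_1,\dots,G_l)$,
\begin{equation}\label{eq:order}
\text{the $J$-adic orders of the basis elements add up to }\tfrac12ls_m\cdot mN_m.
\end{equation}

\begin{prop}\label{prop:slope}
Let $\Theta$ be an effective $\bQ$-Cartier $\bQ$-divisor on $X$ with $-(K_X+\Theta)\sim_\bQ\iota L$. Let $T$ be a divisor over $X$ whose center $W$ has dimension $l\geq1$ and meets the normal locus, and let $\delta>0$ be rational. Suppose that, for every $m$-basis type divisor $B$ compatible with $T$, the pair $(X,\Theta+\delta B)$ is lc at the generic point of $W$ and $T$ has log discrepancy zero. Then
\[\delta\big(1-(l+1)s_m\big)\geq\iota+\frac{K_{W^\nu}\cdot L^{l-1}}{\deg W}.\]
\end{prop}

\begin{proof}
We work on the normalization of $X$, with the conductor added to $\Theta$. Fix a smooth model on which $T$ is a smooth divisor, and then choose general $G_0,\dots,G_l\in S_2$. The ideal $J=(G_1,\dots,G_l)$ cuts out $\mu=2^l\deg W$ general points $P_1,\dots,P_\mu$ of $W$.

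The powers of $(G_0)$ and of $J$ induce two filtrations on each graded piece of the $\ord_T$-filtration of $S_m$. Choose a basis of each piece compatible with both. Lift these bases in two ways: to a basis of $S_m$ compatible with $T$ and $(G_0)$, and to one compatible with $T$ and $J$. Let $B$ and $B'$ be the resulting divisors. Corresponding basis elements have the same initial term along $T$. Therefore $\Theta+\delta B$ and $\Theta+\delta B'$ induce the \emph{same} different $\Delta_T$.

Computing $\Delta_T$ from $B$ and using \eqref{eq:order}, we see that it has coefficient at least $\frac12\delta s_m$ along $\{G_0=0\}$. Now compute it from $B'$. At a generic point of the fiber of $T\to W$ over $P_i$, the functions $G_1,\dots,G_l$ and an equation of $T$ form a regular system of parameters. So the initial term of an element of $J^a$ vanishes to order at least $a$ along this fiber. Hence $\Delta_T$ has multiplicity at least $\frac12\delta ls_m$ along the fiber, which is smooth of codimension $l$ in $T$.

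Let $W'\to W^\nu$ be the blowup of the points $P_i$, and apply Theorem \ref{thm:adj} to $\Theta+\delta B$. The coefficient of $\mathbf B_{W'}$ is at least $1-l+\frac12\delta ls_m$ along the divisor over each $P_i$. It is at least $\frac12\delta s_m$ along $\{G_0=0\}$, and it is nonnegative elsewhere.

Let $C$ be a general fiber of $(G_1:\dots:G_l)\colon W'\to\bP^{l-1}$. It avoids any given subset of codimension two, so $\mathbf M_{W'}\cdot C\geq0$. It meets the divisor over each $P_i$ once, and $L\cdot C=\mu/2$. Intersecting the adjunction formula with $C$ gives
\[(\delta-\iota)\frac\mu2\geq2^{l-1}K_{W^\nu}\cdot L^{l-1}+(l-1)\mu+\Big(1-l+\frac{\delta ls_m}2\Big)\mu+\frac{\delta s_m}2\mu.\]
Dividing by $\mu/2$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:divisor}
If $W\subset X$ is a prime divisor meeting the normal locus, then
\[S_m(W)\deg W\leq(1-ns_m)L^n.\]
\end{lemma}

\begin{proof}
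General $G_1,\dots,G_n\in S_2$ cut out $2^nL^n$ smooth points off $W$. Let $B$ be compatible with $W$ and with $(G_1,\dots,G_n)$. By \eqref{eq:order}, it has multiplicity at least $\frac12ns_m$ at each of these points. Intersect $B$ with the curve cut out by $n-1$ general linear combinations of the $G_i$. We get $2^{n-1}L^n\geq2^{n-1}S_m(W)\deg W+2^{n-1}ns_mL^n$.
\end{proof}

\subsection{Moving divisors on the K-semistable limit}

\begin{lemma}\label{lem:moving}
Let $(Z,\Delta)$ be a K-semistable pair with $-(K_Z+\Delta)\sim_\bQ rL$. Suppose that a prime divisor $M$ satisfies $h^0(M)\geq2$ and $h^0(L-M)\geq2$. Then $\rho\leq\frac23$, and the inequality is strict if $h^0(L-M)\geq3$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:val}, every prime divisor $T\subset Z$ satisfies $(n+1)S(T)\leq1/\rho$. Put $\tau(T)=L^{n-1}\cdot T/L^n$. By Bertini's theorem and the vanishing of $H^1(\cO_Z)$, we can write
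\[L\sim M_1+\dots+M_b+M',\]
where $b\geq2$, the divisor $M'$ is effective, and each $M_i$ is a prime general member of a moving linear system. We work on a resolution on which the strict transforms $\widetilde M_i$ are nef.

Siu's inequality \cite[Theorem 2.2.15]{Laz04} gives $\vol(L-x\widetilde M_i)\geq(1-nx\tau(M_i))L^n$. Hence $S(M_i)\geq1/(2n\tau(M_i))$. If $\tau(M_i)\leq\frac13$ for some $i$, then $(n+1)S(M_i)>\frac32$, and we are done. So assume that $\tau(M_i)>\frac13$ for all $i$. Then $b=2$.

Suppose that $L-\widetilde T-N$ is $\bQ$-linearly equivalent to an effective divisor, with $N$ nef. Then $\vol(L-x\widetilde T)\geq((1-x)L+xN)^n$ for $0\leq x\leq1$. Integrating,
\begin{equation}\label{eq:nefvol}
(n+1)S(T)\geq1+\frac{L^{n-1}\cdot N+L^{n-2}\cdot N^2}{L^n}.
\end{equation}
If $M'\neq0$, take for $T$ a component of $M'$, and $N=\widetilde M_1+\widetilde M_2$. This gives $(n+1)S(T)>\frac53$. If $M'=0$, then $\tau(M_1)+\tau(M_2)=1$, and \eqref{eq:nefvol} gives
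\[(n+1)\big(S(M_1)+S(M_2)\big)\geq3+\frac{L^{n-2}\cdot(\widetilde M_1^2+\widetilde M_2^2)}{L^n}.\]
So $\rho\leq\frac23$. If $h^0(L-M)\geq3$, then $|L-M|$ is not composed with a pencil, because $b=2$. In that case the last term is positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}
Let $Z$ be the special fiber of $\Proj\cR$, and let $Y$ be the closure of the image of $Z\dashrightarrow X$. Since $\cS_1=\cR_1$, the variety $Y$ is nondegenerate. If $Y=X$, then $S\to\cR/t\cR$ is injective. It is then bijective, as the Hilbert functions agree, and $\cS=\cR$. So assume that $Y\neq X$.

\smallskip
\emph{Step 1: the threshold along $Y$ is at most $r$.}
Let $\delta_m$ be the minimum, over all $m$-basis type divisors $B$ on $X$, of the lc threshold of $B$ with respect to $(X,\Delta_0)$ at the generic point of $Y$. The minimum exists because thresholds take finitely many values in a bounded family.

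The valuation $v=v_\cR$ has center $Y$ on $\Proj\cS$. No $D_j$ with $j\geq1$ contains $Y$, so $a=A_\cS(v)$ is the log discrepancy of $v$ with respect to $(\Proj\cS,X+\Delta_0)$. By Lemma \ref{lem:klt} and inversion of adjunction, $a>0$.

Choose a basis of $\cS_m$ that diagonalizes the inclusion $\cS_m\subset\cR_m$. Its basis type divisor has $v$-value $E_m(\cR)-E_m(\cS)$. Inversion of adjunction gives
\[a\geq\delta_m\big(E_m(\cR)-E_m(\cS)\big).\]
On the other hand $A_\cR(v)=0$, so \eqref{eq:indep} and Proposition \ref{prop:min} give
\[a-r\big(E(\cR)-E(\cS)\big)=h(\cR)-h(\cS)\leq0.\]
Hence $E(\cR)>E(\cS)$, and
\begin{equation}\label{eq:small}
\limsup_m\frac{\delta_m}{n+1}\leq\rho<1.
\end{equation}

Let $T$ be a divisor computing $\delta_m$, and $W\supset Y$ its center. Both depend on $m$. We have $A_{X,\Delta_0}(T)=\delta_mS_m(T)$, so Proposition \ref{prop:slope} applies with $\Theta=\Delta_0$ and $\delta=\delta_m$. Put $l=\dim W$ and $p=n-l$. Then $W$ is nondegenerate, and $1-(l+1)s_m=\frac p{n+1}+o(1)$. We show that each possibility for $W$ contradicts \eqref{eq:small} when $m$ is large.

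\smallskip
\emph{Step 2: $d=2$ and $W\not\subset F$.}
We may apply Proposition \ref{prop:slope} with $\Theta=0$ and $\iota=n+1$. We claim that $K_{W^\nu}\cdot L^{l-1}\geq-(l+1)\deg W$. This gives $\delta_m\geq n+1-o(1)$.

For $l=1$ the claim holds because $\deg W\geq1$. For $l\geq2$, cut $W^\nu$ by a general member of $|2L|$. On this section $|L|$ is free, and the degree of the section is $2\deg W$. This degree is at least two: otherwise the section would map to a linear space and lie in a member of $|L|$, which is impossible for a divisor of class $2L$ on the nondegenerate variety $W$. Cutting further by $l-2$ general members of $|L|$ gives a smooth connected curve. By adjunction,
\[2\big(K_{W^\nu}\cdot L^{l-1}+l\deg W\big)\geq-2\geq-2\deg W.\]

\smallskip
In the remaining cases $|L|$ is free on $W$, because for $d=2$ the divisor $F$ avoids the vertex of the cone. It maps $W$ finitely onto a nondegenerate variety $\overline W\subset\bP^{n+d-2}$ of codimension $p+d-2$. Therefore
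\begin{equation}\label{eq:degW}
\deg W\geq p+d-1.
\end{equation}

\emph{Step 3: $p=1$.}
For $d=3,4$ we have $A_{X,\Delta_0}(W)=1$ and $L^n=d$. For $d=2$ we have $A_{X,\Delta_0}(W)=\frac12$ and $L^n=1$. In both cases $A_{X,\Delta_0}(W)\deg W\geq L^n$. By Lemma \ref{lem:divisor}, $\delta_m\geq(1-ns_m)^{-1}=n+1-o(1)$.

\smallskip
\emph{Step 4: $p\geq2$.}
Let $g$ be the genus of a general curve section of $(W^\nu,L)$. Proposition \ref{prop:slope} with $\iota=n-1$ reads
\begin{equation}\label{eq:genus}
\delta_m\big(1-(l+1)s_m\big)\geq p+\frac{2g-2}{\deg W}.
\end{equation}
By \eqref{eq:small}, $g=0$ for large $m$. Consider the general linear sections of positive dimension of a resolution of $W$. By Kawamata--Viehweg vanishing, their groups $H^1(\cO)$ inject into that of the curve section, so they vanish. Hence $h^0(W^\nu,L)=l+\deg W$. Thus $\overline W$ is a finite linear projection of a variety of minimal degree, and this degree is $\deg W\geq3$. By \cite{EH87}, that variety is a rational normal scroll or a cone over the Veronese surface, with possibly empty vertex.

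In the scroll case, $\overline W$ is covered by a one-parameter family of linear spaces of codimension $p+d-1\geq3$. In the Veronese case, it is covered by a one-parameter family of images of quadrics, each lying in a linear space of codimension $p+d-2\geq2$. The image of $Z$ under $|L|$ lies in $\overline W$, and it lies in no member of the family. So the preimages of the members give uncountably many prime divisors $M\subset Z$. They satisfy $h^0(L-M)\geq3$ in the scroll case, and $h^0(L-M)\geq2$ in the Veronese case. The class group of $Z$ is countable, so one of them has $h^0(M)\geq2$.

Lemma \ref{lem:moving} now gives $\rho<\frac23$ in the scroll case, and $\rho\leq\frac23$ in the Veronese case. But \eqref{eq:genus} gives
\[\frac{\delta_m}{n+1}\geq1-\frac2{p\deg W}-o(1).\]
The right side is at least $\frac23-o(1)$ by \eqref{eq:degW}. In the Veronese case $\deg W=4$, and it is at least $\frac34-o(1)$. Both cases contradict \eqref{eq:small}.\qed

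\section{K-semistable limits of del Pezzo pairs}\label{sec:limits}

\begin{theorem}\label{thm:limits}
For $d\in\{2,3,4\}$, every K-semistable model is standard, possibly after a finite base change.
\end{theorem}

Fix a K-semistable model $\cR$. Put $\cZ=\Proj\cR$, with special fiber $Z$.

\subsection{Degree $2$}
Let $x$ be a basis of $\cR_1$, and scale the quartic $f$ to be primitive in $O[x]$. If $\bar f$ is not a square, then $O[x]$ is a standard model, and Theorem \ref{thm:integral} applies.

Otherwise, after a base change, $f=q^2-t^{2e}g$ with $e>0$ and $\bar q\nmid\bar g$. Suppose that $v_\cR(q)<e$. Then the equation of $F$ on $Z$ is a square, so $(Z,\frac12F)$ is not klt, a contradiction. Hence $q/t^e\in\cR$, and $\cR$ contains the standard model \eqref{eq:cone}. The form $\bar q$ vanishes in the domain $\cR/t\cR$, while no nonzero linear form does. So $\bar q$ is irreducible, and Theorem \ref{thm:integral} applies again.

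\subsection{Degrees $3$ and $4$}
Let $\cS\subset\cR$ be generated by $\cR_1$. Put $\cX=\Proj\cS$, with special fiber $X$, and let $Y\subset X$ be the closure of the image of $Z$. As before, $Y$ lies in no hyperplane. For $d=4$ every quadric of the limiting pencil contains $Y$, so it is irreducible. Thus $\cS$ is standard in both degrees. By Theorem \ref{thm:integral}, it remains to show that $X$ is integral.

Assume that it is not. A component of $X$ containing $Y$ is nondegenerate, so it has degree at least $d-1$. Hence $X$ has a component $\Pi$ which is a linear space. Let $x$ be a column of $d-2$ linear forms over $O$ with $\Pi=\{\bar x=0\}$. The equations of $\cX$ take the form
\begin{equation}\label{eq:red}
Mx=t^eg,\qquad e\geq1.
\end{equation}
Here $g$ is a column of forms. For $d=3$, $M$ is a quadric. For $d=4$, it is a $2\times2$ matrix of linear forms. Put $q=\det\bar M$. It vanishes on $Y$.

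We may assume that
\begin{equation}\label{eq:max}
\bar g|_\Pi\neq\bar M|_\Pi\,\lambda\quad\text{for every column $\lambda$ of linear forms.}
\end{equation}
Indeed, if $\bar g=\bar M\lambda+M'\bar x$, then replacing $x$ by $x-t^e\lambda$ and $M$ by $M-t^eM'$ increases $e$. This process stops, since otherwise $X_K$ would contain a linear space of dimension $n$.

\begin{lemma}\label{lem:curve}
Let $P_1,\dots,P_d$ be general points of $Y$. Their span meets $X$ in a reduced curve $\Gamma\cup\Gamma'$. Here $\Gamma$ is a rational normal curve of degree $d-1$ through the $P_i$, and $\Gamma'\subset\Pi$ is a line containing no $P_i$. Moreover $q|_{\Gamma'}\neq0$, and $\bar M^{-1}\bar g|_{\Gamma'}$ has a pole.
\end{lemma}

\begin{proof}
Let $d=3$. Since $Y$ spans the ambient space, the polar form of $q$ does not vanish at $(P_i,P_j)$ for $i\neq j$. So $q$ cuts out a smooth conic $\Gamma$.

Let $d=4$. The two equations of $X$, together with $q$, are the maximal minors of
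\[\Phi=\begin{pmatrix}\bar x_2&\bar M_{11}&\bar M_{21}\\-\bar x_1&\bar M_{12}&\bar M_{22}\end{pmatrix}.\]
On $Y$ we can write $\Phi=a\otimes b$, with $a\colon Y\dashrightarrow\bP^1$ and $b\colon Y\dashrightarrow\bP^2$. The map $a$ is nonconstant, and the image of $b$ spans $\bP^2$. Otherwise a combination of the rows or of the columns would vanish on $Y$, hence identically, and the minors would span a space of dimension at most one. So the four points $a(P_i)$ are distinct, and no three of the $b(P_i)$ are collinear. There is then a parametrized smooth conic $\beta\colon\bP^1\to\bP^2$ with $\beta(a(P_i))=b(P_i)$. The map $\Phi$ identifies the span of the $P_i$ with the span of the twisted cubic $\{a\otimes\beta(a)\}$, and there the minors generate the ideal of this curve. We take it as $\Gamma$.

In both cases the linear section of $X$ is a complete intersection curve of degree $d$. It contains $\Gamma$ and the line $\Gamma'$ cut out by $\Pi$, so it equals their union. Also $\Gamma\cap\Gamma'=\Gamma'\cap\{q=0\}$.

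We now pass to affine cones. Suppose that $\lambda=\bar M^{-1}\bar g|_\Pi$ has no pole on the general $\Gamma'$. Then it is linear on the general $\Gamma'$. Fix $P_1,\dots,P_{d-2}$, and let $\pi$ be the projection onto $\Pi$ along their span. Then $\pi(Y)$ spans $\Pi$, and $\Gamma'$ is spanned by $u=\pi(P_{d-1})$ and $\pi(P_d)$. The span of $P_1,\dots,P_{d-1}$ meets $\Gamma$ only in these points, so $q(u)\neq0$. Let $\lambda_0$ be the differential of $\lambda$ at $u$. Varying $P_d$, we find $\lambda(\pi(P))=\lambda_0(\pi(P))$ for general $P\in Y$. Hence $g'=\bar g|_\Pi-\bar M|_\Pi\lambda_0$ vanishes on the span of any two points of $\pi(Y)$.

If $d=4$, then $g'$ is quadratic, so $g'=0$ by polarization. If $d=3$, normalize the points of $Y$ by $\bar x=1$. We have shown that $\lambda=\lambda_0$ at a general difference $P-P'=\pi(P)-\pi(P')$. Hence $g'$ vanishes on the span of $P-P'$ and $P''-P'$, for all $P,P',P''$. The vectors $P''-P'$ span $\Pi$, so the partial derivatives of $g'$ vanish at every difference $P-P'$. They are quadratic, so they vanish by polarization, and again $g'=0$. This contradicts \eqref{eq:max}.
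\end{proof}

In particular $\cX$ is smooth over $O$ at the generic point of $Y$. So $\kappa:=\kappa(\cR)-\kappa(\cS)$, which is the log discrepancy of $Z$ with respect to $(\cX,X)$, is nonnegative.

\begin{prop}\label{prop:energy}
We have $(n+1)\big(E(\cR)-E(\cS)\big)\leq\kappa+e/d$.
\end{prop}

\begin{proof}
Choose general points $z_1,\dots,z_d\in Z$, with images $P_i\in Y$, and general sections of $\cZ\to\Spec O$ through them. Let $y_1,\dots,y_{n-1}$ be a basis of the forms in $\cS_1$ that vanish on these sections. Put $\cA=\cS/(y_1,\dots,y_{n-1})$ and $\cC=\Proj\cA$. The special fiber of $\cC$ is $\Gamma\cup\Gamma'$. The sections through a smooth point are Zariski dense in $X_K$, so the generic fiber $C_K$ is a smooth curve of genus one and degree $d$. Thus $\cC$ is normal, and $\cA_j$ is free of rank $dj$ for $j\geq1$.

\smallskip
\emph{Step 1: lattices on the curve.}
Put $\cT_j=\{s\in\cA_j\otimes K:\ord_\Gamma s\geq0\}$. By \eqref{eq:red} and Lemma \ref{lem:curve}, some entry $\xi$ of $x/t^e=M^{-1}g$ restricts to $\Gamma'$ with a pole at a point $P$. The only pole of $\xi$ on $\cC$ is along $\Gamma$, and its order is at most $e$.

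Let $s\in\cA_j$ satisfy $\ord_\Gamma s\geq a\geq1$. Then $s\xi^{\lfloor a/e\rfloor}$ is regular on $\cC$, so $s|_{\Gamma'}$ vanishes at $P$ to order at least $\lfloor a/e\rfloor$. The reduction of $s$ is determined by $s|_{\Gamma'}$. So these reductions span a space of dimension at most $\max\{0,j+1-\lfloor a/e\rfloor\}$. Summing over $a$,
\begin{equation}\label{eq:Tj}
[\cT_j:\cA_j]\leq\tfrac12e(j+1)(j+2).
\end{equation}

\emph{Step 2: choice of a basis.}
Filter $R_m$ by the lexicographic order of vanishing along $y_1,\dots,y_{n-1}$. The graded pieces are $y^\alpha(\cA_j\otimes K)$, where $j=m-|\alpha|$. Since $t,y_1,\dots,y_{n-1}$ is a regular sequence, $\cS_m$ induces the lattice $\cA_j$ on this piece. Let $\cR_\alpha$ be the lattice induced by $\cR_m$.

Fix a point $Q\in\Gamma\setminus\Gamma'$ different from the $P_i$. The space $\cT_j/t\cT_j$ consists of sections on $\Gamma\setminus\Gamma'$. It is filtered by the order at $Q$, and also by the images of $\cT_j\cap t^a\cR_\alpha$. Lifting a basis compatible with both filtrations, we get elements $g_{\alpha\nu}\in\cT_j$ and integers $b_{\alpha\nu}$ with
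\[t^{-b_{\alpha\nu}}g_{\alpha\nu}\in\cR_\alpha,\qquad \sum_\nu b_{\alpha\nu}=[\cR_\alpha:\cT_j].\]
For each $\alpha$, the sections $g_{\alpha\nu}|_\Gamma$ have distinct orders at $Q$.

Lift each $y^\alpha t^{-b_{\alpha\nu}}g_{\alpha\nu}$ to $\cR_m$, and let $s\in\cR$ be the product of all the lifts. Its initial term is
\[(y_1\cdots y_{n-1})^\mu\,t^{-b}\psi,\qquad\text{where}\quad\psi=\prod g_{\alpha\nu},\quad b=\sum b_{\alpha\nu},\quad\mu=\sum_{a\geq1}N_{m-a}\sim\frac{mN_m}{n+1}.\]
Comparing degrees gives $\sum_\alpha dj^2=mN_m-(n-1)\mu=2\mu+o(\mu)$. So \eqref{eq:Tj} yields
\begin{equation}\label{eq:index}
[\cR_m:\cS_m]\leq b+\frac ed\mu+o(\mu).
\end{equation}

Each $g_{\alpha\nu}$ has $dj$ zeros on $C_K$, hence at most $dj$ zeros on $\Gamma\setminus\Gamma'$. For fixed $\alpha$, the orders at $Q$ add up to at least $\frac12dj(dj-1)$. So the orders at $P_1,\dots,P_d$ add up to at most $\frac12dj(dj+1)$. Summing over $\alpha$, we find an index $i$ with
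\begin{equation}\label{eq:ordP}
\ord_{P_i}(\psi|_\Gamma)\leq\mu+o(\mu).
\end{equation}

\emph{Step 3: adjunction.}
Let $\cC'$ be the normalization of the closure of $C_K$ in $\cZ$. For each $i$, choose a component of its special fiber through a point over $z_i$. Let $u_i$ be the corresponding valuation, normalized by $u_i(t)=1$. Its center on $\cC$ is $P_i$ or $\Gamma$. Let $a_i\geq0$ be its log discrepancy with respect to $(\cC,\Gamma)$ near $P_i$. These data do not depend on $m$.

We trivialize $L$ by a form in $\cS_1$ that does not vanish at $P_i$. Let $\eta$ generate $\omega_{\cX/O}$ at $P_i$. Then $t^{-\kappa}\eta$ generates $\omega_{\cZ/O}$ at $z_i$, so the pluriform $(t^{-\kappa}\eta)^{\otimes\mu}/s$ has no zeros near $z_i$. Take its residues along the closures of $\{y_1=0\}$, $\{y_1=y_2=0\},\dots$ in $\cZ$, in this order, normalizing at each step. At each step the divisor has coefficient one in the boundary, and the different of an effective boundary is effective \cite[\S4.1]{Kol13}. So the last residue has no zeros on $\cC'$ near the points over $z_i$.

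This residue is $(t^{-\kappa}\eta_\cC)^{\otimes\mu}/(t^{-b}\psi)$, where $\eta_\cC$ generates $\omega_{\cC/O}$ at $P_i$. The log discrepancy of $u_i$ with respect to the different plus $\dv(t)$ is at most zero, which means that
\[a_i-\kappa-\frac{u_i(\psi)-b}\mu\leq0.\]
Inversion of adjunction on the regular surface $\cC$ at $P_i$ gives $u_i(\psi)\leq a_i\ord_{P_i}(\psi|_\Gamma)$. For the index $i$ in \eqref{eq:ordP}, we obtain $b\leq\kappa\mu+o(\mu)$. Now \eqref{eq:index} proves the proposition.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:limits}]
Since $\cS_1=\cR_1$ and $\kappa\geq0$, Proposition \ref{prop:energy} gives
\[h(\cR)-h(\cS)\geq(1-\rho)\kappa-\frac{\rho e}d\geq-\frac{\rho e}3.\]
Let $\cS'$ be generated by $\cS_1$ and the entries of $x'=x/t^e$. After division by $t^e$, the equations \eqref{eq:red} reduce to $\bar M|_\Pi\,x'=\bar g|_\Pi$.

For $d=4$ these two quadrics have no common factor. A common factor involving $x'$ would force $q|_\Pi=0$. Any other common factor would divide $\bar M|_\Pi$ and $\bar g|_\Pi$, so that $\bar M^{-1}\bar g|_\Pi$ would be linear. Both contradict Lemma \ref{lem:curve}. Hence $\cS'$ is a standard model in both degrees.

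By Lemma \ref{lem:koszul}, $\kappa(\cS')=\kappa(\cS)$, and $(n+1)(E(\cS')-E(\cS))$ equals $\frac23e$ for $d=3$ and $e$ for $d=4$. Also $v_{\cS'}(\ell_j)\geq v_\cS(\ell_j)$. Therefore
\[h(\cS')-h(\cS)\leq-\frac{2\rho e}3<h(\cR)-h(\cS).\]
This contradicts Proposition \ref{prop:min}. So $X$ is integral, and $\cR=\cS$.
\end{proof}

\section{Isomorphisms of VGIT and K-moduli}\label{sec:iso}

Let $\cU\subset\cP_d$ be the open locus over which the fiber is a K-semistable log Fano pair. If $\cU$ is nonempty, then smooth pairs are dense in it.

\begin{prop}\label{prop:nonempty}
If $c_j\leq1-\rho$ for all $j\geq1$, then $\cU\neq\emptyset$. Otherwise both $\cU$ and $\cP_d^{ss}$ are empty.
\end{prop}

\begin{proof}
Suppose that $c_j>1-\rho$. On a smooth pair, $A_{X,\Delta}(D_j)=1-c_j<\rho=rS(D_j)$, so $\cU=\emptyset$. Next take the constant model of a general point of $\cP_d$, and adjoin $\ell_j/t$. By Lemma \ref{lem:koszul}, the height changes by $1-\rho-c_j<0$. By Proposition \ref{prop:CM}, an invariant section that is nonzero at this point would have a pole on the new model. So there are no nonzero invariant sections.

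Suppose now that $c_j\leq1-\rho$ for all $j$, and put $\beta_j=c_j/(1-\rho)$. Then
\[\bc=\frac{2\beta}{n+1-|\beta|},\qquad\beta\in[0,1]^k,\qquad|\beta|<n-1.\]
The vertices of the polytope $\{\beta\in[0,1]^k:|\beta|\leq n-1\}$ have entries $0$ and $1$, and the map $\beta\mapsto\bc$ sends segments to segments. So $\bc$ is a convex combination of vectors that have $i\leq n-1$ entries equal to $\frac2{n+1-i}$, and all other entries zero. The inequality $A_{X,\Delta}(T)\geq rS(T)$ is affine in $\bc$. It therefore suffices to check it at these vectors, for a general smooth pair.

If $i=n-1$, then $r=0$ and the pair is lc. Let $i\leq n-2$, and let $X'$ be the intersection of the $i$ divisors. It has dimension $n'=n-i\geq2$. The general pair $(X',\Delta_0|_{X'})$ is K-semistable, by the diagonal examples of \cite{AGP06} and openness, together with \cite{Zhu21} when $d=2$. Put $\rho'=\frac{n'-1}{n'+1}$.

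We use the following fact \cite[Proposition 5.3]{LX20}. If a K-semistable pair of dimension $a$ has log anticanonical class $\rho'(a+1)L$, then its projective cone, with coefficient $1-\rho'$ along the divisor at infinity, is K-semistable. The cone has log anticanonical class $\rho'(a+2)L$, so the construction can be repeated. Since $1-\rho'=\frac2{n+1-i}$, our pair degenerates to the $i$-fold cone over $(X',\Delta_0|_{X'})$. So it is K-semistable by openness.
\end{proof}

\begin{prop}\label{prop:stack}
The family over $\cU$ induces an isomorphism $[\cU/G]\simeq\cM$.
\end{prop}

\begin{proof}
Every point of $\cM$ is a limit of smooth pairs. So the morphism is surjective, by Lemma \ref{lem:Kmodel} and Theorem \ref{thm:limits}. By the remark after Lemma \ref{lem:Kmodel}, a family $\pi$ in $\cM$ gives a flat graded algebra $\bigoplus_m\pi_*\cO(mD_1)$, compatible with base change. Each $D_j$ is defined by a line subbundle of one of its graded pieces. The fibers are complete intersections, so their generators and relations lift locally on the base.

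Let $\cN\to\cM$ be the $G$-torsor of projective frames of the degree one part. We must show that $\cU\to\cN$ is an isomorphism. For $d=3,4$, the relations and the line subbundles define an inverse.

For $d=2$, the algebras are locally of the form $\cO[x,z]/(q-\tau z)$. Their deformations, with the marked elements, are obtained by varying the coefficients freely, and a general deformation is a smooth pair. So $\cN$ is smooth. The morphism $\cU\to\cN$ is separated, and it is an isomorphism where $\tau\neq0$.

Where $\tau=0$, the framed pair determines $[q]$, the class $[g]\in\bP(\Sym^4V/q\Sym^2V)$ and the hyperplanes. So it determines the point of $\cE$. Its automorphisms are $z\mapsto\pm z$, and they correspond to the stabilizer $\tau\mapsto\pm\tau$ in the root stack. Thus $\cU\to\cN$ is representable, bijective and birational. It is an isomorphism by Zariski's main theorem.
\end{proof}

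\begin{theorem}\label{thm:main}
For $d\in\{2,3,4\}$ we have $\cU=\cP_d^{ss}$. Moreover,
\[\cM\simeq[\cP_d^{ss}/G],\qquad\overline M\simeq\Proj\bigoplus_mH^0(P_d,m\Lambda_d)^G.\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nonempty} we may assume that $\cU\neq\emptyset$. By Propositions \ref{prop:CM} and \ref{prop:stack} and Theorem \ref{thm:Kmod}, $\Lambda_d|_\cU$ descends to an ample $\bQ$-line bundle on $\overline M$. So $\overline M=\Proj\bigoplus_mH^0(\cU,m\Lambda_d)^G$, and these sections have no common zero on $\cU$.

Let $p'$ be an $O$-point of $\cP_d$ that comes from an algebraic curve, and whose generic fiber is a K-semistable smooth pair. By Theorems \ref{thm:Kmod} and \ref{thm:limits}, after a base change there is an $O$-point $p$ of $\cU$ with isomorphic generic fiber. Let $\cS'$ and $\cR$ be the models given by $p'$ and $p$. Let $\sigma\in H^0(\cU,m\Lambda_d)^G$ be nonzero on the generic fiber. Propositions \ref{prop:CM} and \ref{prop:min} give
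\begin{equation}\label{eq:ords}
\ord_t\sigma(p')-\ord_t\sigma(p)=m\big(h(\cS')-h(\cR)\big)\geq0.
\end{equation}
In particular $\sigma$ has no pole along any such arc. As $\cP_d$ is smooth, $\sigma$ extends to $\cP_d$, and hence defines a section on $P_d$. This proves the formula for $\overline M$ and the inclusion $\cU\subset\cP_d^{ss}$.

Conversely, take a semistable point, an invariant section $\sigma$ that does not vanish there, and an arc $p'$ as above through it. Then $\ord_t\sigma(p')=0$, so \eqref{eq:ords} forces $h(\cS')=h(\cR)$. By Proposition \ref{prop:min}, the point lies in $\cU$.
\end{proof}

Polystable points are the closed points of the stack, and stable points are the closed points with finite stabilizer. So these notions agree on the two sides. The family over $\cP_d$ does not depend on $\bc$. Hence the wall-crossing morphisms on both sides are induced by the same inclusions of open substacks of $[\cP_d/G]$. This proves Theorem \ref{thm:A}.

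It remains to return to the double covers. For $n=2$ and $k=1$, the following is \cite[Theorem 4.3]{MPZ24}.

\begin{prop}\label{prop:cover}
Taking double covers gives an isomorphism $\overline M^K_{\bP^n}(\bc)\simeq\overline M^K_{2,n}(\bc)$.
\end{prop}

\begin{proof}
A pair and its crepant double cover are simultaneously K-semistable, and simultaneously K-polystable \cite{LZ22,Zhu21}. The double cover of the universal family exists over a $\mu_2$-gerbe of $\cM^K_{\bP^n}(\bc)$, which has the same good moduli space (cf.\ \cite[\S4.1]{MPZ24}). This gives a morphism $\phi\colon\overline M^K_{\bP^n}(\bc)\to\overline M^K_{2,n}(\bc)$.

The morphism $\phi$ is proper. It is birational, because on a smooth double cover the covering map is given by $|L|$. It is finite, because it pulls back the ample CM line bundle to twice the ample CM line bundle.

Since $\phi$ is surjective, every K-polystable pair in the target is a double cover. Its section ring is a complete intersection $\{q=\tau z,\ w^2=z^2-g\}$. As in Proposition \ref{prop:stack}, the stack $\cM^K_{2,n}(\bc)$ is therefore smooth at its closed points. So the target is normal, and $\phi$ is an isomorphism.
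\end{proof}

This completes the proof of Theorem \ref{thm:B}. Since $1-\rho=\frac{2+|\bc|}{n+1}$, Theorem \ref{thm:C} follows from Proposition \ref{prop:nonempty}.

\end{document}
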